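\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\mH}{\mathcal H}
\newcommand{\mP}{\mathcal P}
\newcommand{\mS}{\mathcal S}
\newcommand{\hdim}{\dim_H}

\begin{document}

\title[A short proof for the False Nearest Neighbours algorithm]{A short proof of the convergence and divergence of the False Nearest Neighbours algorithm}
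\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The False Nearest Neighbours algorithm selects the number $k$ of delay coordinates used to reconstruct a dynamical system from a scalar time series. \'Spiewak recently determined its limiting behaviour for a typical observable of a diffeomorphism of a compact manifold $M$ with an invariant measure $\mu$. The proportion of false neighbours tends to zero, for large tolerance, when $k>\dim M$. It tends to one when correlations decay super-polynomially and $k<\hdim\mu$. We give short, self-contained proofs of both theorems in their full generality. They rest on one triangular determinant and on the pigeonhole principle, and use no results from embedding theory or from the theory of recurrence. The argument also shows that the second theorem needs no mixing: it is enough for the lower recurrence rate to be bounded below by a constant larger than $k$.
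\end{abstract}

\maketitle

\section{Introduction}

\subsection{Time-delay reconstruction and the False Nearest Neighbours algorithm}

Let a system $T:X\to X$ be watched through an observable $h:X\to\R$, so that an initial state $x$ produces the data $u_i=h(T^ix)$. In the method of delays, the hidden state $T^ix$ is represented by the vector
\[ y_i=(u_i,\ldots,u_{i+k-1})=\phi_{h,k}(T^ix),\qquad\text{where }\ \phi_{h,k}=(h,h\circ T,\ldots,h\circ T^{k-1}). \]
Embedding theorems \cite{T81,SYC91,BGS20} say how large the \textbf{delay length} $k$ should be in terms of a dimension of the system, which an experimenter seldom knows. The \emph{False Nearest Neighbours (FNN) algorithm} of Kennel, Brown and Abarbanel \cite{KBA92} reads $k$ off the data instead. It increases $k$ until most delay vectors stay close to their nearest neighbours when one more measurement is appended.

The first rigorous analysis of the algorithm is due to \'Spiewak \cite{S26}, who bounded its output from both sides. The purpose of this note is to give a simpler proof of these bounds.

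\subsection{The algorithm: precise formulation}

\begin{defn}
Fix $k\in\N$, $n\ge2$ and thresholds $R,A>0$. Let $\chi_n$ and $\sigma_n$ be the mean and the standard deviation of $u_0,\ldots,u_{n+k-1}$, both computed with weights $1/(n+k)$. A \textbf{nearest neighbour} of an index $0\le i<n$ is an index $j\ne i$, $0\le j<n$, which minimizes $\|y_i-y_j\|$. It is \textbf{false} if at least one of the following holds:
\begin{align}
|u_{i+k}-u_{j+k}|&>R\,\|y_i-y_j\|, \tag{F1}\label{F1}\\
|u_{i+k}-u_{j+k}|&>A\,\sigma_n. \tag{F2}\label{F2}
\end{align}
Let $F_n^+=F_n^+(h,x,R,A)$ be the proportion of indices $i<n$ for which \emph{some} nearest neighbour is false. Let $F_n^-=F_n^-(h,x,R)$ be the proportion for which \emph{every} nearest neighbour satisfies \eqref{F1}.
\end{defn}

This is \cite[Definition~1.1]{S26} with the denominators cleared. However ties are broken, the proportion of false nearest neighbours lies between $F_n^-$ and $F_n^+$. The algorithm returns the least $k$ for which this proportion is below a prescribed level in $(0,1)$.

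\subsection{Main results}

In the next two theorems, $M$ is a compact $C^r$ manifold, $r\ge1$, the map $T:M\to M$ is a $C^r$ diffeomorphism, and $\mu$ is a $T$-invariant Borel probability measure. They are Theorems~1.2 and~1.3 of \cite{S26}, with the strongest conventions for ties \cite[Remark~1.5]{S26}. The remaining terms are defined in Section~\ref{sec:prelim}.

\begin{thm}[{\bf Convergence}]\label{thm:conv}
Assume that $k>\dim M$, or that $k\ge\dim M$ and $\mH^{\dim M}(\supp\mu)=0$. Then for a prevalent $C^r$ observable $h$ and $\mu$-a.e.\ $x$,
\[ \lim_{R\to\infty}\ \limsup_{n\to\infty}F_n^+(h,x,R,A)=0\quad\text{for every }A>0. \]
\end{thm}

\begin{thm}[{\bf Divergence}]\label{thm:div}
Assume that $\mu$ has super-polynomial decay of correlations and $k<\hdim\mu$. Then for a prevalent $C^r$ observable $h$ and $\mu$-a.e.\ $x$,
\[ \lim_{n\to\infty}F_n^-(h,x,R)=1\quad\text{for every }R>0. \]
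\end{thm}

\begin{rem}
We also recover the refinements given in \cite{S26}. For every $h$, the conclusions hold after adding Lebesgue-almost any polynomial of degree at most $D$, where one can take $D=2k-1$ in Theorem~\ref{thm:conv} and $D=2k+1$ in Theorem~\ref{thm:div}. The version of Theorem~\ref{thm:div} for bi-Lipschitz maps of compact sets is contained in Theorem~\ref{thm:general}, and its H\"older variant is Remark~\ref{rem:holder}.
\end{rem}

\subsection{Relation to earlier work}

In \cite{S26}, convergence is deduced from the regularity theorem \cite[Theorem~4.1]{S25}. The proof of divergence follows individual points and their close returns. Its core \cite[Lemma~4.11]{S26} is an estimate which handles mixing, dimension and the random observable simultaneously. It also draws on a recurrence theorem for observations \cite{RS10}, weak diametric regularity \cite{BS01}, the probabilistic Takens theorem \cite{BGS20} and a singular value bound \cite{BGS24}.

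We avoid all of these by fixing one orbit and counting. Among $n$ bounded vectors in $\R^k$, most have a neighbour at distance not much larger than $n^{-1/k}$. If the orbit recurs slowly, then for a random observable few pairs are this close in $\R^{k+1}$. Hence most neighbours are false. Mixing serves only to show that the orbit recurs slowly, a statement in which the observable does not appear. For convergence, we treat self-intersections and degenerate derivatives together, by showing that one compact set of affine maps is $\mH^k$-null.

Several ingredients have precedents. Polynomial perturbations and estimates like Lemma~\ref{lem:det} originate in \cite{SYC91}, and \cite{S26} already applies them with $k+1$ delays. Our proof of the lemma differs in using one explicit determinant, valid for all pairs of points. Lemma~\ref{lem:isolated} is standard in nearest neighbour statistics, see e.g.\ \cite{KP95}. Proposition~\ref{prop:inverse} is essentially \cite[Theorem~4.1(1)]{S25}. We reprove it by applying the covering argument of \cite{BGS20} to secants and tangents at once, in the spirit of \cite{W36}. Proposition~\ref{prop:rec} follows from the theorems of Saussol \cite{Sau06} and Rousseau and Saussol \cite{RS10}, and the proof we include is a short form of their covering argument. Finally, Steps~1 and~2 in Section~\ref{sec:div} are a discrete form of the energy method for projections \cite{K68,SY97,HK97}, and Step~3 is reminiscent of Stone's lemma \cite{St77}.

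\subsection{Discussion of the assumptions}

It is asked in \cite[Section~1.7]{S26} to what extent Theorem~\ref{thm:div} survives without decay of correlations, and the recurrence rate is suggested there as a relevant quantity. Theorem~\ref{thm:general} shows that a lower bound on this rate suffices by itself. Section~\ref{sec:tori} gives a non-mixing example. We do not claim that the condition is necessary, and we add nothing about the range $\hdim\mu\le k\le\dim M$.

\section{Definitions and preliminaries}\label{sec:prelim}

Throughout, $X\subset\R^N$ is compact, $T:X\to X$ is bi-Lipschitz (not necessarily onto), and $\mu$ is a $T$-invariant Borel probability measure. This covers the smooth setting. Indeed, $M$ embeds in some $\R^N$ \cite{W36}, and our hypotheses are unaffected when a Riemannian distance is replaced by the bi-Lipschitz equivalent Euclidean one. We write $\vol$ for Lebesgue measure, $\mH^k$ for Hausdorff measure and $B(x,\delta)$ for an open ball. The constant $C$ may change from line to line.

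\subsection{Correlations, dimension and recurrence}

The measure $\mu$ has \textbf{super-polynomial decay of correlations} if for all Lipschitz $f,g:X\to\R$ and $j\ge1$,
\[ \Big|\int (f\circ T^j)\,g\,d\mu-\int f\,d\mu\int g\,d\mu\Big|\le\theta(j)\|f\|_{\Lip}\|g\|_{\Lip}, \]
where $\|f\|_{\Lip}=\|f\|_\infty+\Lip(f)$ and $j^a\theta(j)\to0$ for every $a>0$. The \textbf{Hausdorff dimension} $\hdim\mu$ is the essential supremum of $\liminf_{\delta\to0}\log\mu(B(x,\delta))/\log\delta$.

For $s>0$, we call $x$ \textbf{$s$-slow} if
\[ \kappa_s(x):=\sup_{j\ge1}\frac{1}{j\,\|T^jx-x\|^s}<\infty. \]
As $X$ is bounded, an $s$-slow point is $s'$-slow for all $0<s'<s$. In the language of \cite{BS01}, a point is $s$-slow whenever its \emph{lower recurrence rate} $\liminf_{\delta\to0}\log\tau_\delta(x)/\log(1/\delta)$ exceeds $s$, where $\tau_\delta(x)$ is the first return time of $x$ to $B(x,\delta)$.

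If $f:X\to[0,\infty]$ is Borel and finite almost everywhere, then
\begin{equation}\label{eq:birkhoff}
\lim_{K\to\infty}\ \limsup_{n\to\infty}\frac1n\#\{0\le i<n:f(T^ix)>K\}=0\quad\text{for $\mu$-a.e.\ }x.
\end{equation}
Indeed, the upper limit decreases in $K$, and by Birkhoff's theorem its integral is $\mu(f>K)$, which tends to zero. No ergodicity is needed here.

\subsection{Prevalence}\label{subsec:preval}

A Borel subset of a complete linear metric space $V$ is \textbf{prevalent} if some compactly supported Borel probability measure on $V$ gives full measure to each of its translates \cite{HSY92}. For us $V$ is $C^r(M,\R)$ or $\Lip(X,\R)$.

Let $\mP$ be the space of real polynomials on $\R^N$ of degree at most $D$, made Euclidean by declaring the monomials orthonormal. Let $\PP$ be normalized Lebesgue measure on its closed unit ball $\BB$, and let $\EE$ be the corresponding expectation. Given $h$ and $\alpha\in\mP$, write
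\[ h_\alpha=h+\alpha,\qquad \phi_{\alpha,\ell}=\phi_{h_\alpha,\ell},\qquad \phi_\alpha=\phi_{\alpha,k}. \]
The quantities $F_n^\pm$ are Borel functions of finitely many $u_i$, and they are monotone in the thresholds. So the conclusions of our theorems define measurable sets of pairs $(h,x)$, and Fubini's theorem applies. In particular, the observables for which a conclusion holds $\mu$-a.e.\ form a Borel set. To see that this set is prevalent, it is enough to fix $h$ and prove the conclusion for $h_\alpha$ and $x$, for $\PP\otimes\mu$-a.e.\ $(\alpha,x)$. Since $h$ is arbitrary, this also gives the conclusion for Lebesgue-a.e.\ $\alpha\in\mP$.

\subsection{Two auxiliary lemmas}

\begin{lem}\label{lem:det}
Let $\ell\ge1$, $D\ge2\ell-1$ and $c>0$. Suppose that $x\in X$ satisfies $\|T^jx-x\|\ge c$ for $1\le j\le2\ell$. Then for every $h:X\to\R$, every $x'\in X\setminus\{x\}$ and every Borel set $E\subset\R^\ell$,
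\[ \PP\big(\phi_{\alpha,\ell}(x)-\phi_{\alpha,\ell}(x')\in E\big)\le C\,\frac{\vol(E)}{\|x-x'\|^\ell}, \]
where $C$ depends only on $X,T,D,c$.
\end{lem}

\begin{proof}
Write $x_i=T^ix$ and $x_i'=T^ix'$, and let $i,j$ range over $\{0,\ldots,\ell-1\}$. Let $L\ge1$ be a common bi-Lipschitz constant of the maps $T^i$, and put $\eps=c/(2L^2)$. Then $\|x_i-x_j\|\ge\eps$ for $i\ne j$. Moreover, the inequality $\|x_i-x_j'\|\ge\eps$ holds either for all $j>i$ or for all $j<i$. Otherwise we would have $\|x-x_a'\|<L\eps$ and $\|x_b-x'\|<L\eps$ for some $0<a,b<\ell$, and then
\[ \|x_{a+b}-x\|\le\|x_{a+b}-x_a'\|+\|x_a'-x\|<2L^2\eps=c. \]
Let $j\succ i$ mean $j>i$ in the first case and $j<i$ in the second. Define
\[ q_i(z)=\frac{\langle z-x_i',\,x_i-x_i'\rangle}{\|x_i-x_i'\|}\ \prod_{j\succ i}\langle z-x_j,\,x_i-x_j\rangle\,\langle z-x_j',\,x_i-x_j'\rangle. \]
This polynomial has degree at most $2\ell-1$ and norm at most $C$. It vanishes at $x_i'$, and at $x_j$ and $x_j'$ for $j\succ i$, while $q_i(x_i)\ge\|x-x'\|/C$. Therefore the matrix $Q$ with entries $Q_{ji}=q_i(x_j)-q_i(x_j')$ is triangular, and $\det Q\ge\|x-x'\|^\ell/C$.

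Put $\Delta(\alpha)=\phi_{\alpha,\ell}(x)-\phi_{\alpha,\ell}(x')$, so that $\Delta(\alpha+\sum_it_iq_i)=\Delta(\alpha)+Qt$. Let $\BB'\subset\mP$ be the closed ball of radius $1+\sum_i\|q_i\|$ about the origin. For each $t\in[0,1]^\ell$, translation by $-\sum_it_iq_i$ maps $\{\alpha\in\BB:\Delta(\alpha)\in E\}$ into $\{\alpha\in\BB':\Delta(\alpha)+Qt\in E\}$. Averaging over $t$ gives
\[ \vol\{\alpha\in\BB:\Delta(\alpha)\in E\}\le\int_{\BB'}\int_{[0,1]^\ell}\mathbf 1_E(\Delta(\alpha)+Qt)\,dt\,d\alpha\le\vol(\BB')\,\frac{\vol(E)}{\det Q}.\qedhere \]
\end{proof}

Given $y_0,\ldots,y_{n-1}\in\R^k$, call an index $i$ \textbf{$\delta$-isolated} if $\|y_i-y_j\|>\delta$ for all $j\ne i$.

\begin{lem}\label{lem:isolated}
A cube of side $a$ contains $y_i$ for at most $(1+a\sqrt k/\delta)^k$ indices $i$ which are $\delta$-isolated.
\end{lem}

\begin{proof}
Divide it into $\lceil a\sqrt k/\delta\rceil^k$ cubes of diameter at most $\delta$. Each accounts for at most one such index.
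\end{proof}

\section{Convergence of the False Nearest Neighbours algorithm}\label{sec:conv}

In this section $M\subset\R^N$, $X=\supp\mu$, $D\ge2k-1$, and $h$ is a fixed $C^1$ observable. Note that $T(X)=X$. Either hypothesis of Theorem~\ref{thm:conv} gives $k\ge\dim M$ and $\mH^k(X)=0$.

\begin{prop}\label{prop:inverse}
If $x\in X$ is not periodic, then for $\PP$-a.e.\ $\alpha$,
\[ \inf_{x'\in X\setminus\{x\}}\frac{\|\phi_\alpha(x')-\phi_\alpha(x)\|}{\|x'-x\|}>0. \]
\end{prop}

\begin{proof}
We work in the finite-dimensional space of affine maps $\mP\to\R^k$, with the supremum norm over $\BB$. Let $\mS$ be the set of the maps
\[ S_{x'}(\alpha)=\frac{\phi_\alpha(x')-\phi_\alpha(x)}{\|x'-x\|},\qquad x'\in X\setminus\{x\}. \]
If $x'\to x$ and $(x'-x)/\|x'-x\|\to v$, then $v\in T_xM$ and $S_{x'}$ tends to the map $\alpha\mapsto D_x\phi_\alpha(v)$. Hence the closure $\overline\mS$ is compact and lies in the union of two sets. One is $\mS$, a locally Lipschitz image of $X\setminus\{x\}$. The other is a linear image of the unit sphere of $T_xM$, and this sphere has dimension less than $k$. Consequently $\mH^k(\overline\mS)=0$.

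Given $\eps>0$, cover $\overline\mS$ by countably many open balls with centres $S_i\in\mS$ and radii $\delta_i$ such that $\sum_i\delta_i^k<\eps$. If the infimum vanishes for some $\alpha\in\BB$, then by compactness $S(\alpha)=0$ for some $S\in\overline\mS$, and so $\|S_i(\alpha)\|<\delta_i$ for some $i$. By Lemma~\ref{lem:det} with $\ell=k$, this has probability at most $C\sum_i\delta_i^k\le C\eps$, where $C$ does not depend on $\eps$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:conv}}]
With the convention $0/0=0$, define the Borel function
\[ \Lambda_\alpha(x)=\sup_{j\in\Z}\frac{|h_\alpha(T^kx)-h_\alpha(T^{j+k}x)|}{\|\phi_\alpha(x)-\phi_\alpha(T^jx)\|}\in[0,\infty]. \]
For each $x\in X$ it is finite for a.e.\ $\alpha$. If $x$ is not periodic, this follows from Proposition~\ref{prop:inverse}, since $h_\alpha\circ T^k$ is Lipschitz. If $x$ is periodic, it holds because a.e.\ $h_\alpha$ is injective on the finite orbit of $x$. By Fubini's theorem, for a.e.\ $\alpha$ the function $\Lambda_\alpha$ is finite $\mu$-a.e. Fix such an $\alpha$, and a point $x$ satisfying \eqref{eq:birkhoff} for $f=\Lambda_\alpha$.

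We may assume $\sigma_n>0$, as otherwise $F_n^+=0$. Suppose that $i$ has a false nearest neighbour $j$. If \eqref{F1} holds, then $\Lambda_\alpha(T^ix)>R$. If not, then $A\sigma_n<R\|y_i-y_j\|$, so $i$ is $(A\sigma_n/R)$-isolated. By Chebyshev's inequality, for any $K>0$ at most $k(n+k)/K^2$ of the vectors $y_i$ lie outside the cube $[\chi_n-K\sigma_n,\chi_n+K\sigma_n]^k$. Applying Lemma~\ref{lem:isolated} to this cube, we get
\[ nF_n^+\le\#\{0\le i<n:\Lambda_\alpha(T^ix)>R\}+\frac{k(n+k)}{K^2}+\Big(1+\frac{2KR\sqrt k}{A}\Big)^k. \]
Divide by $n$, and let $n$, $K$ and $R$ tend to infinity, in this order.
\end{proof}

\section{Divergence of the False Nearest Neighbours algorithm}\label{sec:div}

\subsection{General version of Theorem \ref{thm:div}}

\begin{thm}\label{thm:general}
Let $X\subset\R^N$ be compact, let $T:X\to X$ be bi-Lipschitz, and let $\mu$ be a $T$-invariant Borel probability measure. Assume one of the following:
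\begin{itemize}
\item[(B1)] $\mu$ has super-polynomial decay of correlations and $k<\hdim\mu$;
\item[(B2)] for some $s>k$, $\mu$-almost every point is $s$-slow.
\end{itemize}
Let $D\ge2k+1$. Then for every bounded Borel $h:X\to\R$ and $\PP\otimes\mu$-a.e.\ $(\alpha,x)$,
\[ \lim_{n\to\infty}F_n^-(h_\alpha,x,R)=1\quad\text{for every }R>0. \]
\end{thm}

By Section~\ref{subsec:preval}, case (B1) contains Theorem~\ref{thm:div} and \cite[Theorem~4.1]{S26}. It reduces to case (B2) by the next proposition, which is proved in Section~\ref{subsec:rec}.

\begin{prop}\label{prop:rec}
If $\mu$ has super-polynomial decay of correlations and $0<s<\hdim\mu$, then $\mu$-almost every point is $s$-slow.
\end{prop}

\begin{proof}[{\bf Proof of Theorem \ref{thm:general}}]
We may assume (B2) with $k<s\le k+1$. Fix $R\in\N$ and a point $x$ satisfying \eqref{eq:birkhoff} for $f=\kappa_s$. By Fubini's theorem and monotonicity in $R$, it suffices to show that $F_n^-\to1$ for a.e.\ $\alpha$. Write $x_i=T^ix$, fix $K\in\N$, and set
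\[ J=\{i\ge0:\kappa_s(x_i)\le K\},\qquad J_n=J\cap[0,n). \]
By the definition of $\kappa_s$,
\begin{equation}\label{eq:sep}
\|x_i-x_j\|^s\ge\frac1{K(j-i)}\quad\text{whenever }i\in J\text{ and }j>i.
\end{equation}
Below, the constants $C$ do not depend on $i$, $j$, $n$ or $p$.

\medskip\noindent\textbf{Step 1: the states are spread out.} We claim that for $n\ge2$ and $i\in J_n$,
\begin{equation}\label{eq:energy}
\sum_{j\in J_n\setminus\{i\}}\|x_i-x_j\|^{-s}\le Cn\log n.
\end{equation}
List the distances in this sum as $d_1\le d_2\le\cdots$. At least $m+1$ indices $j\in J_n$, counting $i$ itself, satisfy $\|x_i-x_j\|\le d_m$. Two of them differ by at most $n/m$, so \eqref{eq:sep} gives $(2d_m)^s\ge m/(Kn)$. Summing $d_m^{-s}\le2^sKn/m$ over $m$ proves \eqref{eq:energy}.

\medskip\noindent\textbf{Step 2: few pairs are close in $\R^{k+1}$.} For $p\in\N$ let $\delta_p=(p\,2^{-p})^{1/k}$. Call an ordered pair of distinct indices $i,j\in J_{2^p}$ \emph{$p$-close} if the time series of $h_\alpha$ satisfies
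\[ \|y_i-y_j\|\le2\delta_p\quad\text{and}\quad|u_{i+k}-u_{j+k}|\le2R\delta_p. \]
Let $Z_p=Z_p(\alpha)$ be the number of such pairs. By \eqref{eq:sep}, Lemma~\ref{lem:det} with $\ell=k+1$ applies to all the points $x_i$, $i\in J$, with the same constant. Since $s\le k+1$, it gives
\begin{equation}\label{eq:pair}
\PP\big((i,j)\text{ is $p$-close}\big)\le\min\Big\{1,\frac{C\delta_p^{k+1}}{\|x_i-x_j\|^{k+1}}\Big\}\le\frac{C\delta_p^s}{\|x_i-x_j\|^s}.
\end{equation}
Summing over pairs with the help of \eqref{eq:energy}, we obtain
\[ \EE\sum_{p\ge1}2^{-p}Z_p\le C\sum_{p\ge1}p\,2^p\delta_p^s=C\sum_{p\ge1}p^2\delta_p^{s-k}<\infty. \]
Hence $Z_p=o(2^p)$ for a.e.\ $\alpha$. Fix such an $\alpha$.

\medskip\noindent\textbf{Step 3: counting true neighbours.} Let $2^{p-1}<n\le2^p$. Each index $i<n$ which is not counted by $F_n^-$ has a nearest neighbour $j(i)$ violating \eqref{F1}. From these indices, discard
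\begin{itemize}
\item those outside $J$, of which there are at most $n-\#J_n$;
\item those in a $p$-close pair, of which there are at most $Z_p$;
\item the $\delta_p$-isolated ones, of which there are at most $C\delta_p^{-k}=C2^p/p$, by Lemma~\ref{lem:isolated} and the boundedness of $h_\alpha$.
\end{itemize}
Every remaining index $i$ satisfies
\[ \|y_i-y_{j(i)}\|\le\delta_p\quad\text{and}\quad|u_{i+k}-u_{j(i)+k}|\le R\delta_p. \]
Thus $j(i)\notin J$, or else $(i,j(i))$ would be $p$-close. Also $j(i)\ne j(i')$ for distinct remaining indices, or else $(i,i')$ would be $p$-close by the triangle inequality. So at most $n-\#J_n$ indices remain, and
\[ n(1-F_n^-)\le2(n-\#J_n)+Z_p+C2^p/p=2(n-\#J_n)+o(n). \]
Therefore, for a.e.\ $\alpha$ and every $K\in\N$,
\[ \limsup_{n\to\infty}(1-F_n^-)\le2\limsup_{n\to\infty}\frac1n\#\{0\le i<n:\kappa_s(T^ix)>K\}. \]
By the choice of $x$, the right-hand side tends to zero as $K\to\infty$.
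\end{proof}

\begin{rem}\label{rem:holder}
As in \cite[Remark~4.4]{S26}, the theorem remains true if the right-hand side of \eqref{F1} is replaced by $R\|y_i-y_j\|^\beta$, with $0<\beta\le1$. Replace $R\delta_p$ by $R\delta_p^\beta$ in Steps~2 and~3, and write $d=\|x_i-x_j\|$. Lemma~\ref{lem:det}, used with $\ell=k$ and with $\ell=k+1$, bounds the probability in \eqref{eq:pair} by
\[ C(\delta_p/d)^k\min\{1,\delta_p^\beta/d\}\le C\delta_p^{\,k+\beta(s-k)}d^{-s}. \]
The series in Step~2 becomes $\sum_pp^2\delta_p^{\beta(s-k)}$, which still converges. Nothing else changes.
\end{rem}

\subsection{Proof of Proposition \ref{prop:rec}}\label{subsec:rec}

Choose $t$ with $s<t<\hdim\mu$, and let $\Theta(x)=\sup_{\delta>0}\delta^{-t}\mu(B(x,\delta))$. By the definition of $\hdim\mu$, the set $\{\Theta<\infty\}$ has positive measure. It contains its preimage under $T$, because $\mu(B(x,\delta))\le\mu(B(Tx,\Lip(T)\delta))$. Since Lipschitz functions are dense in $L^2(\mu)$, the measure is mixing, hence ergodic, and so $\Theta<\infty$ almost everywhere. It is therefore enough to consider points of $G=\{\Theta\le K\}$ for a fixed $K\in\N$.

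For $0<\delta\le1$ let $W$ be a maximal $\delta$-separated subset of $G$. The balls $B(w,\delta)$, $w\in W$, cover $G$. Comparing volumes shows that $\#W\le C\delta^{-N}$ and that no point lies in more than $7^N$ of the balls $B(w,3\delta)$. Choose functions $f_w$ with $\mathbf 1_{B(w,2\delta)}\le f_w\le\mathbf 1_{B(w,3\delta)}$ and $\|f_w\|_{\Lip}\le2/\delta$. If $x\in G$ and $\|T^jx-x\|\le\delta$, then $f_w(x)=f_w(T^jx)=1$ for some $w$. Hence
\begin{align*}
\mu\{x\in G:\|T^jx-x\|\le\delta\}&\le\sum_{w\in W}\int(f_w\circ T^j)f_w\,d\mu\\
&\le\sum_{w\in W}\Big(K(3\delta)^t\mu(B(w,3\delta))+4\theta(j)\delta^{-2}\Big)\le C\big(\delta^t+\theta(j)\delta^{-N-2}\big).
\end{align*}
For $\delta=j^{-1/s}$ this bound is summable in $j$. By the Borel--Cantelli lemma, a.e.\ $x\in G$ satisfies $j\|T^jx-x\|^s>1$ for all large $j$. Such a point is not periodic, so the finitely many other terms $j\|T^jx-x\|^s$ are positive as well. Thus $x$ is $s$-slow. \qed

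\section{Application to translations of tori}\label{sec:tori}

Let $Tx=x+\omega$ on $\R^d/\Z^d$, with Haar measure $\mu$. This system is not mixing, so Theorem~\ref{thm:div} does not apply to it. For $0<s<d$, the set of $\omega$ such that $j\omega$ lies within $j^{-1/s}$ of $0$ has measure at most $Cj^{-d/s}$, which is summable in $j$. Hence, for a.e.\ $\omega$, condition (B2) holds for every $k<d$. Apply Theorem~\ref{thm:general} to these $k$, and Theorem~\ref{thm:conv} to $k=d+1$. It follows that for a.e.\ $\omega$, a prevalent $C^r$ observable and a.e.\ initial point, the algorithm returns $d$ or $d+1$ once $R$, and then $n$, are large enough.

\end{document}
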